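\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{hyp}[thm]{Hypotheses}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\Rm}{\mathbb R^m}
\newcommand{\T}{{\bf T}}
\newcommand{\M}{{\bf M}}
\newcommand{\f}{{\bf f}}
\newcommand{\e}{{\bf e}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\A}{\bm{\mathcal A}}
\newcommand{\As}{\mathcal A}
\newcommand{\Ls}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Invariant measures for Kolmogorov systems]{A short construction of invariant measures for systems of Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
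\keywords{Parabolic systems, unbounded coefficients, signed invariant measures, gradient estimates, exponential convergence.}
\subjclass[2020]{35B40, 35K45, 37L40.}

\begin{abstract}
We give a short proof of the theorem of Addona, Angiuli and Lorenzi on the existence of systems of invariant measures for Kolmogorov equations coupled at the first order. One gradient estimate and one integration by parts yield the measures, their absolute continuity and the long-time behaviour of the semigroup. The argument dispenses with one of the original hypotheses and gives an exponential rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with families $\{\mu_j: j=1,\ldots,m\}$ of finite signed measures on $\Rd$ such that
\begin{equation}\label{inv}
\sum_{j=1}^m\int_{\Rd}(\T(t)\f)_j\,d\mu_j=\sum_{j=1}^m\int_{\Rd}f_j\,d\mu_j,\qquad t>0,\ \f\in C_b(\Rd;\Rm).
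\end{equation}
The semigroup $\T(t)$ solves the parabolic system $D_t\uu=\A\uu$, where
\begin{equation}\label{op}
\A\uu=\As\uu+\sum_{k=1}^dB_kD_k\uu,\qquad
\As=\sum_{h,k=1}^dq_{hk}D_{hk}+\sum_{k=1}^db_kD_k.
\end{equation}
The scalar operator $\As$ acts on each component of $\uu$, the $B_k$ are $m\times m$ matrices, and all the coefficients may be unbounded.

For a single equation the theory is classical. If $\As$ has a Lyapunov function, then its Markov semigroup $T(t)$ has an invariant probability measure $\mu$, and $T(t)f$ tends to the $\mu$-mean of $f$ (see \cite{lorenzi,MPW}). Weakly coupled systems with a positive semigroup were treated in \cite{AALw}, and later in \cite{GGK} by means of general convergence theorems for bounded positive semigroups. These methods do not apply to \eqref{op}. First-order coupling destroys positivity, and the basic estimate for $\|\T(t)\f\|_\infty$, proved in \cite{AALT}, grows exponentially in time.

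The problem for \eqref{op} was solved by Addona, Angiuli and Lorenzi \cite{AAL}. Their main result, \cite[Theorem 3.3]{AAL}, provides $m$ families $\{\mu^i_j: j=1,\ldots,m\}$ satisfying \eqref{inv}. They first bound $\T(t)\f$ uniformly in time by a power of the Lyapunov function, through a variation-of-constants formula. They then extend the semigroup to weighted spaces and obtain the measures from a mean ergodic argument. Absolute continuity comes from a separate study of total variations, and the convergence of $\T(t)\f$ is proved last. We know of no other proof.

Here we prove the convergence first. The operator $\A$ has no zero-order term. Hence, if $\eta$ is a test function with integral one, an integration by parts gives
\[
\bigg|\frac{d}{dt}\int_{\Rd}\eta\,\T(t)\f\,dx\bigg|\le c\int_{{\rm supp}\,\eta}|J\T(t)\f|\,dx,
\]
where $J$ denotes the Jacobian matrix. A gradient estimate shows that the right-hand side is integrable over $(0,+\infty)$. So the mean of $\T(t)\f$ converges, and $\T(t)\f$ converges to the same constant vector. The same estimate shows that this vector depends continuously on $\f$ in an $L^p$-norm with respect to $\mu$. The densities of the measures $\mu^i_j$ are then given by $L^p$-duality.

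The result is Theorem \ref{main}. It contains the existence theorem of \cite{AAL}, the absolute continuity and the integrability of the densities (Proposition 3.4 and Theorem 3.6 there), and the asymptotic behaviour (Theorem 3.11 there). It does not need Hypothesis 2.1(v) of \cite{AAL}, and it adds a rate of convergence. We also recover the classification in \cite[Theorem 3.5]{AAL}. We do not revisit the local Sobolev regularity of the densities or the explicit examples in that paper.

The tools are not new. The Bernstein computation in Lemma \ref{bern} is that of \cite[Propositions 2.8 and 2.9]{AAL}. We merge the two estimates there into one, using a time weight modelled on the reverse local Poincar\'e inequality of Bakry--\'Emery theory \cite[Section 4.7]{BGL}. Approximation by Neumann problems is standard for such estimates (see \cite{AALT,BF,KLL}). Controlling the time variation of a weighted mean by the spatial gradient is a device from the regularity theory of parabolic systems \cite{GS,struwe}. Our contribution is to use this device on the whole half-line $t>0$, in place of the ergodic and measure-theoretic arguments. No result of \cite{AAL} is used in the proofs.

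Section \ref{s2} contains the hypotheses, the facts we need about the scalar semigroup, and the gradient estimate. In Section \ref{s3} we construct the invariant measures and then classify them. Appendix \ref{app} states the classical results on bounded domains which we use.

\subsection*{Notation}
Bold letters denote vector-valued functions, and $\e_1,\ldots,\e_m$ is the canonical basis of $\Rm$. We write $|\cdot|$ for the Euclidean norm of a vector, a matrix or an array, and $\|\f\|_\infty=\sup_{\Rd}|\f|$. The arrays of first- and second-order spatial derivatives of $\uu$ are $J\uu$ and $D^2\uu$. The letter $c$ denotes positive constants which do not depend on $\f$, $t$ or $x$.

\section{Assumptions, preliminaries and the gradient estimate}\label{s2}

\subsection{Assumptions and preliminaries}
The following conditions are those of \cite[Hypotheses 2.1]{AAL}, with $p$ and $\sigma$ in place of $p_0$ and $\sigma_{p_0}$. Conditions (i)--(iv) are in force throughout. Condition (v) appears only in Theorem \ref{class}.

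\begin{hyp}\label{hyp}
\begin{enumerate}[\rm(i)]
\item The matrix $Q=(q_{hk})$ is symmetric, with entries in $C^{1+\alpha}_{\rm loc}(\Rd)$ for some $\alpha\in(0,1)$. Its least eigenvalue $\lambda_Q$ satisfies $\lambda_0:=\inf_{\Rd}\lambda_Q>0$.
\item The entries of ${\bf b}=(b_1,\ldots,b_d)$ and of $B_1,\ldots,B_d$ are in $C^{1+\alpha}_{\rm loc}(\Rd)$. The entries of the $B_k$ are bounded in modulus by a function $\psi$ such that $\xi:=\sup_{\Rd}\lambda_Q^{-1/2}\psi<+\infty$.
\item There are constants $a_*,c_*>0$ and a function $\varphi\in C^2(\Rd)$ such that $\varphi\ge1$, $\varphi(x)\to+\infty$ as $|x|\to+\infty$, and $\As\varphi\le a_*-c_*\varphi$.
\item For some $p\in(1,2]$,
\[
\sigma:=\sup_{\Rd}\bigg[\Lambda+\bigg(\sum_{h,j=1}^d|D_hB_j|^2\bigg)^{\frac12}+\frac{d\big(m\xi+dk_Q\lambda_Q^{-1/2}\big)^2}{4(p-1)}\bigg]<0,
\]
where $k_Q=\max_{h,i,j}|D_hq_{ij}|$ and $\Lambda$ is a function such that $\langle J{\bf b}(x)y,y\rangle\le\Lambda(x)|y|^2$ for all $x,y\in\Rd$.
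\item There is $\gamma>2$ such that $\psi^\gamma\le c\varphi$.
\end{enumerate}
\end{hyp}

Requiring $a_*>0$ is no restriction, since $a_*$ can be increased. We need the following facts about the scalar operator $\As$. For (i) see \cite[Section 4]{MPW} or \cite[Section 2]{KLL}. For (ii) see \cite[Chapter 9]{lorenzi} and \cite[Section 5]{KLL} and, for the properties of the density, \cite[Section 2]{BKR} or \cite[Chapter 1]{BKRS}.

\begin{thm}\label{scalar}
\begin{enumerate}[\rm(i)]
\item For every $g\in C_b(\Rd)$, the equation $D_tu=\As u$ has a unique bounded classical solution $T(\cdot)g$ with initial datum $g$. For $t>0$ we have $(T(t)g)(x)=\int_{\Rd}g(y)P(t,x,dy)$, where the $P(t,x,\cdot)$ are absolutely continuous probability measures.
\item There is a probability measure $\mu$ such that $\int_{\Rd}T(t)g\,d\mu=\int_{\Rd}g\,d\mu$ for all $t>0$ and $g\in C_b(\Rd)$. It has a continuous and strictly positive density, and $\varphi\in L^1(\Rd,\mu)$.
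\end{enumerate}
\end{thm}

Set $\Ls=D_t-\As$ and $\Phi(t,x)=\varphi(x)+a_*t$, so that $\Ls\Phi>0$. This gives the usual maximum principle.

\begin{lemm}\label{mp}
Let $0\le s<S$ and let $w\in C([s,S]\times\Rd)\cap C^{1,2}((s,S]\times\Rd)$ be bounded from above. If $\Ls w\le0$ and $w(s,\cdot)\le0$, then $w\le0$.
\end{lemm}

\begin{proof}
For $\eps>0$, the function $w-\eps\Phi$ attains its maximum. Since $\Ls(w-\eps\Phi)<0$, it does so at $t=s$. Hence $w\le\eps\Phi$, and we let $\eps\to0$.
\end{proof}

\subsection{A pointwise gradient estimate}
Put
\[
\kappa=\frac{dm^2\xi^2}{2(p-1)},\qquad \delta=\frac{(p-1)\lambda_0}{2},\qquad
\omega(t)=2\delta\int_0^te^{-2\sigma(t-s)-2\kappa s}\,ds.
\]
Then $\omega(0)=0$ and $\frac12\omega'+\sigma\omega=\delta e^{-2\kappa t}$. Restricting the integral to $s\le1$, we see that
\begin{equation}\label{omega}
\omega(t)^{-1/2}\le c\,e^{\sigma t}\max\{1,t^{-1/2}\},\qquad t>0.
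\end{equation}
In particular, $\omega^{-1/2}$ is integrable over $(0,+\infty)$.

For a function $\vv$ with any number of components, let $\Gamma(\vv)=\sum_l\langle Q\nabla v_l,\nabla v_l\rangle$. The product rule and the Cauchy--Schwarz inequality give
\begin{equation}\label{gamma}
\Ls|\vv|^2=2\langle\vv,\Ls\vv\rangle-2\Gamma(\vv),\qquad \Gamma(|\vv|^2)\le4|\vv|^2\Gamma(\vv).
\end{equation}

\begin{lemm}\label{bern}
Let $\Omega\subset\Rd$ be open and let $\uu\in C^{1+\alpha/2,2+\alpha}_{\rm loc}((0,+\infty)\times\Omega;\Rm)$ solve $D_t\uu=\A\uu$. For $\eps>0$ set
\begin{equation}\label{z}
z=\eps+e^{-2\kappa t}|\uu|^2+\omega(t)|J\uu|^2.
\end{equation}
Then $\Ls(z^{p/2})\le0$.
\end{lemm}

\begin{proof}
We have $\Ls\uu=\sum_jB_jD_j\uu$ and $|B_j|\le m\xi\lambda_Q^{1/2}$. By Young's inequality,
\[
\langle\uu,\Ls\uu\rangle\le\sqrt d\,m\xi\lambda_Q^{1/2}|\uu||J\uu|\le\kappa|\uu|^2+\frac{p-1}{2}\lambda_Q|J\uu|^2.
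\]
Since $\lambda_0|J\uu|^2\le\lambda_Q|J\uu|^2\le\Gamma(\uu)$, it follows that
\begin{equation}\label{zero}
\langle\uu,\Ls\uu\rangle\le\kappa|\uu|^2-\delta|J\uu|^2+(p-1)\Gamma(\uu).
\end{equation}
By Theorem \ref{classical}(iii) we may differentiate the equation:
\[
\Ls D_h\uu=\sum_{j}\big[(D_hb_j)D_j\uu+(D_hB_j)D_j\uu+B_jD_{hj}\uu\big]+\sum_{i,j}(D_hq_{ij})D_{ij}\uu.
\]
Take the scalar product with $D_h\uu$ and sum over $h$. The Cauchy--Schwarz inequality bounds $\langle J\uu,\Ls J\uu\rangle$ by
\[
\bigg[\Lambda+\bigg(\sum_{h,j}|D_hB_j|^2\bigg)^{\frac12}\bigg]|J\uu|^2+\sqrt d\,\big(m\xi+dk_Q\lambda_Q^{-1/2}\big)|J\uu|\,\lambda_Q^{1/2}|D^2\uu|.
\]
Since $\lambda_Q|D^2\uu|^2\le\Gamma(J\uu)$, Young's inequality and the definition of $\sigma$ give
\begin{equation}\label{one}
\langle J\uu,\Ls J\uu\rangle\le\sigma|J\uu|^2+(p-1)\Gamma(J\uu).
\end{equation}

Now let $\vv=(e^{-\kappa t}\uu,\sqrt{\omega}\,J\uu)$, so that $z=\eps+|\vv|^2$. By \eqref{zero} and \eqref{one},
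\[
\langle\vv,\Ls\vv\rangle\le(p-1)\Gamma(\vv)+\Big(\frac12\omega'+\sigma\omega-\delta e^{-2\kappa t}\Big)|J\uu|^2=(p-1)\Gamma(\vv).
\]
Thus \eqref{gamma} gives $\Ls z\le-2(2-p)\Gamma(\vv)$ and $\Gamma(z)\le4z\Gamma(\vv)$. Therefore
\[
\Ls(z^{p/2})=\frac p2z^{\frac p2-1}\Big(\Ls z+\frac{2-p}{2}\,\frac{\Gamma(z)}{z}\Big)\le0.\qedhere
\]
\end{proof}

The first assertion of the next proposition is known from \cite{AALT}. The proof of the estimate yields it again.

\begin{prop}\label{grad}
For every $\f\in C_b(\Rd;\Rm)$, the system $D_t\uu=\A\uu$ has a unique classical solution with $\uu(0,\cdot)=\f$ which is bounded in every strip $[0,S]\times\Rd$. It satisfies
\begin{equation}\label{key}
e^{-2\kappa t}|\uu(t,\cdot)|^2+\omega(t)|J\uu(t,\cdot)|^2\le(T(t)|\f|^p)^{2/p},\qquad t>0.
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{zero} holds for every classical solution, and with \eqref{gamma} it gives $\Ls(e^{-2\kappa t}|\uu|^2)\le0$. Uniqueness follows from Lemma \ref{mp}.

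{\em Step 1.} Let $\f\in C_c^\infty(\Rd;\Rm)$. For large $n$, let $\uu_n$ be the solution in $B(0,n)$ with initial datum $\f$ and homogeneous Neumann conditions, given by Theorem \ref{classical}(i). Define $z_n$ from $\uu_n$ by \eqref{z}.

If $u$ is a component of $\uu_n$, then $\langle x,\nabla u\rangle=0$ on $\partial B(0,n)$. So $\nabla u$ is tangent to this sphere, and we may differentiate the identity in the direction $\nabla u$. This gives $\langle x,\nabla|\nabla u|^2\rangle=-2|\nabla u|^2\le0$. Hence the outer normal derivative of $z_n$ is nonpositive. Lemma \ref{bern} and Theorem \ref{classical}(iv), applied to $z_n^{p/2}$, show that
\[
z_n\le\eps+\|\f\|_\infty^2.
\]

In particular, $|\uu_n|\le e^{\kappa t}\|\f\|_\infty$. By Theorem \ref{classical}(ii), a subsequence converges in $C^{1,2}$ on compact subsets of $[0,+\infty)\times\Rd$ to a solution $\uu\in C^{1+\alpha/2,2+\alpha}_{\rm loc}([0,+\infty)\times\Rd;\Rm)$ with initial datum $\f$. The corresponding function $z$ is bounded and continuous, and $z(0,\cdot)=\eps+|\f|^2$. Lemmas \ref{bern} and \ref{mp} now give
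\[
z(t,\cdot)^{p/2}\le T(t)(\eps+|\f|^2)^{p/2}.
\]
Letting $\eps\to0$, we obtain \eqref{key}.

{\em Step 2.} For general $\f$, choose $\f_n\in C_c^\infty(\Rd;\Rm)$ converging to $\f$ locally uniformly, with $\|\f_n\|_\infty\le\|\f\|_\infty$. Let $\uu_n$ now denote the solution in $\Rd$ with datum $\f_n$. Given $\eps>0$, we have $|\f_n-\f_k|^p\le\eps\varphi$ for all large $n$ and $k$, because $\varphi$ tends to $+\infty$. By Step 1 and Lemma \ref{mp},
\[
e^{-p\kappa t}|\uu_n-\uu_k|^p\le T(t)|\f_n-\f_k|^p\le\eps\Phi.
\]
So $\uu_n$ converges locally uniformly in $[0,+\infty)\times\Rd$. By Theorem \ref{classical}(ii), it also converges locally in $C^{1,2}$ for $t>0$. The limit is the required solution, and \eqref{key} passes to the limit by dominated convergence.
\end{proof}

We set $\T(t)\f=\uu(t,\cdot)$. By uniqueness, $\T(t)$ is a semigroup of linear operators on $C_b(\Rd;\Rm)$ which fixes the constant functions. It is the semigroup studied in \cite{AAL}.

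\section{Systems of invariant measures}\label{s3}

\begin{defi}
A system of invariant measures for $\T(t)$ is a family $\{\mu_j: j=1,\ldots,m\}$ of finite signed Borel measures on $\Rd$ which satisfies \eqref{inv}.
\end{defi}

\begin{thm}\label{main}
Assume Hypotheses $\ref{hyp}${\rm(i)--(iv)} and let $p'=p/(p-1)$. There exist functions $h_{ij}\in L^{p'}(\Rd,\mu)$, $i,j=1,\ldots,m$, such that the measures $d\mu^i_j=h_{ij}\,d\mu$ have the following properties.
\begin{enumerate}[\rm(i)]
\item For each $i$, the family $\{\mu^i_j: j=1,\ldots,m\}$ is a system of invariant measures for $\T(t)$. Moreover, $\mu^i_j(\Rd)=\delta_{ij}$, so these $m$ systems are linearly independent.
\item For all $\f\in C_b(\Rd;\Rm)$, $t\ge0$, $x\in\Rd$ and $i=1,\ldots,m$,
\begin{equation}\label{rate}
\bigg|(\T(t)\f)_i(x)-\sum_{j=1}^m\int_{\Rd}f_j\,d\mu^i_j\bigg|\le c\,e^{\sigma t}(1+|x|)\|\f\|_\infty.
\end{equation}
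\end{enumerate}
\end{thm}

\begin{proof}
Fix a nonnegative $\eta\in C_c^\infty(B(0,1))$ with integral one. Given $\f\in C_b(\Rd;\Rm)$, set $\uu=\T(\cdot)\f$ and
\[
\overline\uu(t)=\int_{\Rd}\eta(x)\uu(t,x)\,dx.
\]
Write $\|\cdot\|_p$ for the $L^p$-norm with respect to $\mu$. Integrating by parts once in the second-order terms, we get, for $t>0$,
\[
\overline\uu'(t)=\sum_{k=1}^d\int_{\Rd}\bigg[\eta B_k+\bigg(\eta b_k-\sum_{h=1}^dD_h(\eta q_{hk})\bigg)I\bigg]D_k\uu(t,\cdot)\,dx.
\]
The matrices in square brackets are bounded and vanish outside $B(0,1)$. On this ball the density of $\mu$ has a positive lower bound. Hence, by \eqref{key} and the invariance of $\mu$,
\[
|\overline\uu'(t)|\le c\|J\uu(t,\cdot)\|_p\le c\,\omega(t)^{-1/2}\bigg(\int_{\Rd}T(t)|\f|^p\,d\mu\bigg)^{\frac1p}=c\,\omega(t)^{-1/2}\|\f\|_p.
\]
Likewise, $|\overline\uu(0)|\le c\|\f\|_p$. In view of \eqref{omega}, the limit $\M\f:=\lim_{t\to+\infty}\overline\uu(t)$ exists in $\Rm$, and
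\begin{equation}\label{M}
|\M\f|\le c\|\f\|_p,\qquad |\overline\uu(t)-\M\f|\le c\,e^{\sigma t}\|\f\|_\infty\quad(t\ge1).
\end{equation}

By the first inequality, each component of $\M$ extends to a bounded linear functional on $L^p(\Rd,\mu;\Rm)$. So there are $h_{ij}\in L^{p'}(\Rd,\mu)$ such that
\[
(\M\f)_i=\sum_{j=1}^m\int_{\Rd}f_jh_{ij}\,d\mu,\qquad \f\in C_b(\Rd;\Rm).
\]
The measures $d\mu^i_j=h_{ij}\,d\mu$ are finite because $\mu$ is. Replacing $\f$ by $\T(s)\f$ only translates $\overline\uu$ in time, so $\M\T(s)\f=\M\f$ for every $s>0$. This is \eqref{inv}. Since $\T(t)\e_j=\e_j$, we also have $\M\e_j=\e_j$, that is, $\mu^i_j(\Rd)=\delta_{ij}$. This proves (i).

For $t\ge1$, the mean value theorem, \eqref{key} and \eqref{omega} give
\[
|\uu(t,x)-\overline\uu(t)|\le(1+|x|)\|J\uu(t,\cdot)\|_\infty\le c\,e^{\sigma t}(1+|x|)\|\f\|_\infty.
\]
Together with \eqref{M}, this proves \eqref{rate} for $t\ge1$. For $t\le1$, both $|\uu|$ and $|\M\f|$ are at most $c\|\f\|_\infty$, and \eqref{rate} holds as well.
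\end{proof}

\begin{rmk}
(a) By \eqref{rate}, the averages $t^{-1}\int_0^t\T(s)\f\,ds$ converge to $\M\f$ locally uniformly. Hence the $\mu^i_j$ are the measures constructed in \cite{AAL}.

(b) The theorem extends to bounded Borel functions $\f$. Choose $\f_n\in C_b(\Rd;\Rm)$ converging to $\f$ almost everywhere, with $\|\f_n\|_\infty\le\|\f\|_\infty$. By \eqref{key} and Theorem \ref{scalar}(i), $\T(t)\f_n$ converges pointwise and boundedly for each $t>0$, and its limit defines $\T(t)\f$. Since the $\mu^i_j$ are absolutely continuous, \eqref{inv} and \eqref{rate} pass to the limit.
\end{rmk}

\subsection{Further properties of the measures}
The densities $h_{ij}$ belong to $L^{p'}(\Rd,\mu)$, whereas \cite[Theorem 3.6]{AAL} gives the exponent $\min\{\gamma,p'\}$. By H\"older's inequality and Theorem \ref{scalar}(ii),
\begin{equation}\label{moment}
\int_{\Rd}\varphi^{1/p}\,d|\mu^i_j|\le\|h_{ij}\|_{L^{p'}(\Rd,\mu)}\|\varphi\|_{L^1(\Rd,\mu)}^{1/p}<+\infty.
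\end{equation}
Proposition 3.4 and Theorem 3.5 of \cite{AAL} involve the weight $\varphi^{\gamma_0}$, where $\gamma_0=\min\{1-1/\gamma,1/p\}$. Since $1/\gamma<\gamma_0\le1/p$, the integrability of this weight follows from \eqref{moment}, and the classification follows from the next theorem.

\begin{thm}\label{class}
Let $\nu_1,\ldots,\nu_m$ be finite signed Borel measures on $\Rd$. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $\int_{\Rd}|x|\,d|\nu_j|<+\infty$ for every $j$;
\item Hypothesis $\ref{hyp}${\rm(v)} holds and $\int_{\Rd}\varphi^{1/\gamma}\,d|\nu_j|<+\infty$ for every $j$.
\end{enumerate}
Then $\{\nu_j: j=1,\ldots,m\}$ is a system of invariant measures for $\T(t)$ if and only if there are $c_1,\ldots,c_m\in\R$ such that $\nu_j=\sum_{i=1}^mc_i\mu^i_j$ for every $j$.
\end{thm}

\begin{proof}
Linear combinations of invariant systems are invariant. Conversely, let $\{\nu_j\}$ be invariant, fix $\f\in C_b(\Rd;\Rm)$ and set $\uu=\T(\cdot)\f$. Suppose that $\sup_{t\ge1}|\uu(t,\cdot)|$ is integrable with respect to every $|\nu_i|$. Then \eqref{rate} and dominated convergence give
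\[
\sum_{j=1}^m\int_{\Rd}f_j\,d\nu_j=\lim_{t\to+\infty}\sum_{i=1}^m\int_{\Rd}u_i(t,\cdot)\,d\nu_i=\sum_{i,j=1}^m\nu_i(\Rd)\int_{\Rd}f_j\,d\mu^i_j.
\]
As $\f$ is arbitrary, the assertion follows with $c_i=\nu_i(\Rd)$.

In case (a), the required domination is given by \eqref{rate}. In case (b), set $V=\varphi^{1/\gamma}$ and $\theta=\min\{|\sigma|,c_*/(2\gamma)\}$. By concavity,
\[
\As V\le\gamma^{-1}\varphi^{\frac1\gamma-1}\As\varphi\le a_*-2\theta V.
\]
So the function $W=e^{-\theta t}V+a_*\theta^{-1}(1-e^{-\theta t})$ satisfies $\Ls W\ge\theta e^{\sigma t}V$. On the other hand, Hypothesis \ref{hyp}(v), \eqref{key} and \eqref{omega} give
\[
|\Ls u_i|\le c\,\psi|J\uu|\le c\,e^{\sigma t}V\|\f\|_\infty,\qquad t\ge1.
\]
Since $\uu(1,\cdot)$ is bounded and $W(1,\cdot)\ge e^{-\theta}$, Lemma \ref{mp} applies to $\pm u_i-KW$, with $s=1$, if the constant $K$ is large enough. Hence $|u_i|\le KW\le K(1+a_*\theta^{-1})V$ for $t\ge1$, as required.
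\end{proof}

\appendix
\section{Classical results on bounded domains}\label{app}

The following facts use only the ellipticity and the local regularity of the coefficients. No uniformity with respect to the domain or the time interval is asserted. Below, $\|\cdot\|_{2+\alpha,E}$ denotes the norm of $C^{1+\alpha/2,2+\alpha}(E;\Rm)$.

\begin{thm}\label{classical}
Let $R>0$ and $0<\tau<S$, and let $\Omega\subset\Rd$ be open.
\begin{enumerate}[\rm(i)]
\item For $\f\in C_c^\infty(B(0,R);\Rm)$, the system $D_t\uu=\A\uu$ has a solution in $C^{1+\alpha/2,2+\alpha}_{\rm loc}([0,+\infty)\times\overline{B(0,R)};\Rm)$ with initial datum $\f$ and zero normal derivative on $\partial B(0,R)$.
\item There is $c=c(R,\tau,S)$ such that every solution of $D_t\uu=\A\uu$ in $C^{1+\alpha/2,2+\alpha}(E;\Rm)$, where $E=[0,S]\times\overline{B(0,2R)}$, satisfies
\begin{align*}
\|\uu\|_{2+\alpha,[0,S]\times B(0,R)}&\le c\big(\sup\nolimits_E|\uu|+\|\uu(0,\cdot)\|_{C^{2+\alpha}(B(0,2R);\Rm)}\big),\\
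\|\uu\|_{2+\alpha,[\tau,S]\times B(0,R)}&\le c\,\sup\nolimits_E|\uu|.
\end{align*}
\item If $\uu\in C^{1+\alpha/2,2+\alpha}_{\rm loc}((0,+\infty)\times\Omega;\Rm)$ solves $D_t\uu=\A\uu$, then $D_1\uu,\ldots,D_d\uu$ belong to the same space.
\item Let $w$ and $\nabla w$ be continuous in $[0,S]\times\overline{B(0,R)}$, with $w$ of class $C^{1,2}$ in $(0,S]\times B(0,R)$. If $\Ls w\le0$ and the outer normal derivative of $w$ on $\partial B(0,R)$ is nonpositive, then $w\le\max w(0,\cdot)$.
\end{enumerate}
\end{thm}

Statements (i) and (ii) belong to the Schauder theory of parabolic systems with a scalar principal part. See \cite[Chapters IV and VII]{LSU} and, for the interior estimate, \cite[Theorem A.2]{AALT}. Statement (iii) is the scalar differentiability theorem of \cite[Chapter 3]{friedman}, applied to each equation $\Ls u_i=\sum_k(B_kD_k\uu)_i$, whose right-hand side has a locally H\"older continuous spatial gradient. For (iv), take $K>\max_{\overline{B(0,R)}}\As|x|^2$ and $\eps>0$. The function $w-\eps(|x|^2+Kt)$ is a strict subsolution with negative outer normal derivative, so it attains its maximum at $t=0$. It remains to let $\eps\to0$.

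\end{document}
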